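\documentclass[aps,prl,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{braket}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Controlling Quantum Chaos: Weak Coherent Targeting of Arbitrary States\\ in a Time Independent of $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wave packets in a chaotic quantum system can be guided to a target by repeatedly undoing their spreading, but the corrections are of classical strength and the error vanishes only as $\hbar\to0$. It is proved here that for the quantum kicked rotor on the torus, and for every quantum map whose matrix elements have equal magnitudes, any state can be steered to any other by adding to each kick a potential no larger than $\epsilon\hbar$. After $\tau$ kicks the infidelity is at most $81\exp(-c\epsilon^2\tau)$, where $c$ is a universal constant. The control time at a given accuracy therefore depends on neither $\hbar$ nor the Lyapunov exponent. In a Hilbert space of dimension $N$, the arrival can be made exact in $O[\epsilon^{-2}\ln(N/\epsilon)]$ kicks. The power $\epsilon^{-2}$ is optimal for this class of maps.
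\end{abstract}

\maketitle

In a classically chaotic system, a tiny and well chosen perturbation can send a trajectory to a distant goal in a short time. This is the idea of {\it targeting}~\cite{Ott90,Shinbrot90}. Tomsovic, Urbina, and Richter carried it over to quantum mechanics by placing a minimum uncertainty wave packet on a heteroclinic trajectory and periodically reversing its spreading with a unitary transformation~\cite{TUR}. Their transformations must cancel a stretching of order unity, and so their generators do not shrink with $\hbar$. The states must remain localized, and at finite $\hbar$ the nonlinearity of the dynamics leaves an error.

It is worth asking how much of this is unavoidable. Three requirements describe a more demanding form of coherent targeting. First, the initial and target states are arbitrary. Second, the perturbation is weak even on the quantum scale, so that it changes the one-step propagator by as little as desired in operator norm. Third, the error can be made arbitrarily small at fixed $\hbar$, and the time needed for a given accuracy stays bounded as $\hbar\to0$. This Letter shows that all three can be met, without measurements or auxiliary systems.

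The method of~\cite{TUR} has since been recast in terms of locally stable control Hamiltonians and extended to bosonic lattices~\cite{TURb,Beringer24}, again for localized states. Optimal control of chaotic systems had been studied earlier in~\cite{Takami04}. Closest to the present work is that of Beringer {\it et al.}~\cite{Beringer25}, who used random matrix arguments and numerical optimization of the kicked rotor to propose that weak, time-periodic disorder gives full state controllability. Their estimate of the minimal time is of order $\epsilon^{-2}\ln N$ in the present notation, and is no shorter than the logarithmic (Ehrenfest) time. With disorder that varies from kick to kick, full controllability is proved below, and the factor $\ln N$ turns out to be unnecessary at any fixed accuracy.

Two ingredients are borrowed. Lyapunov tracking of a randomly driven reference trajectory was used for gate generation by Silveira, Pereira da Silva, and Rouchon~\cite{Silveira14}, and it resembles asymptotic coupling in probability theory~\cite{Hairer02}. Random signs, a Hadamard transform, and Khintchine's inequality were used by Gosset, Kothari, and Wu~\cite{Gosset24} to obtain a constant overlap with any state. There the phases are of order unity, and higher accuracy is reached with ancillary qubits, as in~\cite{Rosenthal23}. Strong phase masks are also a standard means of converting optical modes~\cite{Morizur10}. The new element here is a convergence rate for weak phases that is uniform in the dimension.

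Let $U$ be the uncontrolled one-step propagator, written in the configuration basis $\ket{q_j}$, $j=1,\dots,N$. Call it {\it flat} if $|U_{jl}|=N^{-1/2}$ for all $j,l$. The kicked rotor is flat at every kicking strength. Adding a potential $\delta V_n(\hat q)=-\hbar\Theta_n$ to the $n$th kick gives the controlled dynamics
\begin{equation}
\label{ctrl}
U_{\rm c}(\tau)=Ue^{i\Theta_{\tau-1}}\cdots Ue^{i\Theta_1}\,Ue^{i\Theta_0},\qquad \|\Theta_n\|\le\epsilon ,
\end{equation}
where the $\Theta_n$ are real and diagonal and $\|\cdot\|$ is the operator norm. For normalized initial and target states $\alpha,\beta$, the error is $\Delta=1-|\braket{\beta|U_{\rm c}(\tau)|\alpha}|^2$.

The main result is that there are universal constants $c,C>0$ for which the following two statements hold for every $N\ge2$, every flat $U$, every $0<\epsilon\le1/2$, and every pair $\alpha,\beta$.

{\bf (A)} {\it For each $\tau$ there are controls of the form~\eqref{ctrl} with}
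\begin{equation}
\label{main}
\Delta\le 81\exp(-c\,\epsilon^2\tau).
\end{equation}
{\it For $N\ge10^4$ one may take $c=7\times10^{-5}$.}

{\bf (B)} {\it For each $\tau\ge C\epsilon^{-2}\ln(N/\epsilon)$ there are such controls with $\Delta=0$.}

Two converse statements show that the power of $\epsilon$ cannot be improved over all flat maps, and that finely resolved potentials are necessary.

{\bf (C)} {\it For each $\tau$ there are a flat $U$ and states $\alpha,\beta$ for which $\Delta\le1/2$ requires $\epsilon^2\tau>1/2$.}

{\bf (D)} {\it Suppose each $\Theta_n$ is confined to a prescribed real vector space of dimension $d$. If every $\beta$ can be reached from some fixed $\alpha$ with $\Delta\le1/2$, then}
\begin{equation}
\label{count}
d\,\tau\ln(1+10\epsilon\tau)\ge(N-1)\ln(4/3).
\end{equation}

The construction steers $\alpha$ forward in time, and $\beta$ backward in time, to a common meeting state drawn from the uniform (Haar) measure. The advantage of such a state is that it is Haar distributed at all times under any evolution chosen independently of it. It is thus spread over all positions, whether or not $U$ is chaotic, and supplies a reference wave with which any error can interfere.

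Consider a reference state $\chi$ and a controlled state $\psi$. After a choice of global phase,
\begin{equation}
\psi=F\chi+\xi,\quad F\ge0,\quad \xi\perp\chi,\quad \|\xi\|^2=1-F^2 .
\end{equation}
A {\it correction} of size $\theta$ is the diagonal matrix
\begin{equation}
\label{corr}
\Theta_{jj}=-\theta\,\sgn\im(\xi_j\bar\chi_j),
\end{equation}
where a bar denotes complex conjugation and $\sgn0=1$. Summing over components gives
\begin{align}
\re\braket{\chi|e^{i\Theta}|\psi}&=F\cos\theta+L(\xi,\chi)\sin\theta,\label{gain}\\
L(\xi,\chi)&=\sum_j|\im(\xi_j\bar\chi_j)|.\nonumber
\end{align}
The gain $L$ is small if $\xi$ is concentrated on few sites or is everywhere a real multiple of $\chi$. Both obstacles are removed by applying to $\psi$ and $\chi$ the same weak random kick
\begin{equation}
D={\rm diag}(e^{i\eta\sigma_1},\dots,e^{i\eta\sigma_N}),
\end{equation}
with independent, equally likely signs $\sigma_l=\pm1$. This leaves $F$ unchanged, but scatters a part of $\xi$ that one step of $U$ then spreads over all sites.

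The precise statement is the following, where $\E$ averages over the signs. {\it There is a universal $k_0\in(0,1/50]$ such that, for every flat $U$, the states $\chi$ satisfying}
\begin{equation}
\label{key}
\max\{L(\xi,\chi),\,\E L(UD\xi,UD\chi)\}\ge k_0\sin(2\eta)\,\|\xi\|
\end{equation}
{\it for all $\xi\perp\chi$ and all $0<\eta\le\pi/4$ form a set $\mathcal G$ of Haar measure at least $0.99$. For $N\ge10^4$ one may take $k_0=1/50$.} It is essential that this holds for all $\xi$ at once, because the control correlates $\xi$ with $\chi$. Its proof is given after the protocol.

Set $\eta=0.9\epsilon$ and $\kappa=k_0\sin2\eta$, so that
\begin{equation}
\label{kappa}
1.56\,k_0\epsilon\le\kappa\le0.036\,\epsilon .
\end{equation}
The protocol runs for $m$ cycles of two kicks each. In cycle $r=0,\dots,m-1$ the reference evolves as $\chi^{(r+1)}=U^2D_r\chi^{(r)}$, with new signs in each $D_r$. The controlled state receives the same kicks and at most one correction, of size $\sin\theta=\kappa\|\xi\|$. The correction is added to the first kick if $L\ge\kappa\|\xi\|$ just before that kick. Otherwise it is computed from the states just before the second kick, and is applied there provided that $L\ge\frac23\kappa\|\xi\|$. No phase exceeds $\eta+\pi\kappa/2<\epsilon$. The reference exists only in the calculation of the controls, which are all fixed in advance.

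Since $1-\cos\theta\le\frac23\sin^2\theta$, Eq.~\eqref{gain} shows that a correction raises $F$ by at least
\begin{equation}
\label{step}
\kappa\|\xi\|\left(L-\tfrac23\kappa\|\xi\|\right).
\end{equation}
A correction at the second kick is skipped only when this is negative. Hence $F$ never decreases. If $\chi^{(r)}\in\mathcal G$, then Eq.~\eqref{key} makes the mean increase at least $\kappa^2\|\xi\|^2/3\ge\kappa^2(1-F)/3$. Conditionally on the past, such a cycle therefore obeys
\begin{equation}
\label{contract}
\E(1-F_{r+1})\le(1-\kappa^2/3)(1-F_r).
\end{equation}

Now draw a Haar state $\omega$ independently of the signs, and define the reference by the final condition $\chi^{(m)}=\omega$. For each value of the signs, $\chi^{(0)}$ is a fixed unitary image of $\omega$. It is therefore Haar distributed and independent of the signs. Consequently $D_r$ is independent of everything that precedes cycle $r$, as Eq.~\eqref{contract} requires, and every $\chi^{(r)}$ is Haar distributed.

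Let $\gamma_r$ count those of the first $r$ cycles that begin in $\mathcal G$. By Eq.~\eqref{contract} and the monotonicity of $F$, the mean of $(1-F_r)(1-\kappa^2/3)^{-\gamma_r}$ does not increase with $r$. By Markov's inequality, this variable exceeds $10$ at $r=m$ with probability at most $0.1$. Similarly, $m-\gamma_m$ has mean at most $m/100$ and exceeds $m/10$ with probability at most $0.1$. The distance between states, minimized over a global phase, is $\sqrt{2(1-F)}$. Thus, with probability at least $0.8$, any given initial state is brought to within a distance
\begin{equation}
\label{delta}
\delta=\sqrt{20}\,\exp(-0.15\,\kappa^2m)
\end{equation}
of $\omega$.

The way from $\omega$ to $\beta$ follows by time reversal. Apply the same protocol to the flat matrix $U^\dagger$, with initial state $U^\dagger\beta$ and Haar distributed goal $U^\dagger\omega$. Denote its propagator by $V=U^\dagger e^{i\Phi_{2m-1}}\cdots U^\dagger e^{i\Phi_0}$. Then
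\begin{equation}
\label{reverse}
UV^\dagger U^\dagger=Ue^{-i\Phi_0}\cdots Ue^{-i\Phi_{2m-1}}
\end{equation}
has the form~\eqref{ctrl} and, with probability at least $0.8$, takes $\omega$ to within $\delta$ of $\beta$. Choose $m=\lfloor\tau/4\rfloor$, leave the first $\tau-4m$ kicks uncontrolled, and join the two halves. Both succeed with probability at least $0.6$, in which case
\begin{equation}
\Delta\le(2\delta)^2\le81\exp(-0.075\,\kappa^2\tau).
\end{equation}
Together with Eq.~\eqref{kappa}, this gives (A). Computing the controls takes $O(\tau)$ applications of $U$ and $U^\dagger$ and no search, and a failed attempt can be recognized and repeated.

To prove Eq.~\eqref{key}, normalize $\|\xi\|=1$ and write $a=U\xi$, $b=U\chi$. Since $D_{ll}=\cos\eta+i\sigma_l\sin\eta$, the quantity $f_j=\im[(UD\xi)_j\overline{(UD\chi)_j}]$ is a quadratic polynomial in the signs. Its odd part is
\begin{align}
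\tfrac12[f_j(\sigma)-f_j(-\sigma)]&=\tfrac12\sin(2\eta)\sum_l\sigma_lv_{jl},\\
v_{jl}&=\re[U_{jl}(\xi_l\bar b_j-\chi_l\bar a_j)].\nonumber
\end{align}
The mean absolute value of the odd part is at most $\E|f_j|$. Khintchine's inequality states that $\E|\sum_l\sigma_lv_l|\ge\|v\|/\sqrt2$ for every real vector $v$~\cite{Szarek76}. With $v_j=(v_{j1},\dots,v_{jN})$ it yields
\begin{equation}
\label{khin}
\E L(UD\xi,UD\chi)\ge\frac{\sin2\eta}{2\sqrt2}\sum_j\|v_j\| .
\end{equation}

Take first $N\ge10^4$. Almost surely no component of $\chi$ or $b$ vanishes, and one may define the phases and weights
\begin{align}
z_{jl}&=\sqrt N\,U_{jl}, & u_{jl}&=z_{jl}\chi_l/|\chi_l|,\nonumber\\
t_j&=\bar b_j/|b_j|, & w_j&=|b_j|\big/\textstyle\sum_l|b_l| .
\end{align}
Impose the following conditions on $\chi$, for all $j$ and $l$:
\begin{align}
&\sum_l|\chi_l|^4\le\frac3N,\qquad \sum_j|b_j|^4\le\frac3N,\label{g0}\\
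&\Big|\sum_l|\chi_l|^2u_{jl}^2\Big|\le\frac1{10},\qquad
\Big|\sum_l|\chi_l|^2u_{jl}^4\Big|\le\frac1{10},\label{g1}\\
&\Big|\sum_jw_jz_{jl}^2t_j^2\Big|\le\frac1{10}.\label{g2}
\end{align}
By H\"older's inequality, Eq.~\eqref{g0} implies $\sum_j|b_j|\ge\sqrt{N/3}$, and hence $\sum_jw_j^2\le3/N$.

These conditions are typical. Both $\chi$ and $b$ are Haar distributed, so each sum in Eq.~\eqref{g0} has mean $2/(N+1)$ and variance $4(N-1)/[(N+1)^2(N+2)(N+3)]$. By Chebyshev's inequality, each exceeds $3/N$ with probability at most $4/N$. Given the moduli of a Haar state, its phases are independent and uniform. Conditionally on moduli of $\chi$, or of $b$, that obey Eq.~\eqref{g0}, each of the corresponding sums $Z$ in Eqs.~(\ref{g1},\ref{g2}) is thus a sum of independent uniform phases whose squared weights total at most $3/N$. The multinomial expansion bounds the mean of $|Z|^{2p}$ by $p!\,(3/N)^p$, and so the mean of $\exp(N|Z|^2/6)$ is at most $2$. There are $3N$ such sums. The total probability of a violation is at most $8/N+6Ne^{-N/600}<0.01$.

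Assume Eqs.~(\ref{g0}--\ref{g2}). Assume also that $L(\xi,\chi)<1/50$, since otherwise Eq.~\eqref{key} already holds. For fixed $j$, the vectors $x_l=z_{jl}\chi_l$ and $y_l=t_jz_{jl}\xi_l$ are orthonormal, and $\sqrt N\,v_j=\re(|b_j|y-\bar a_jx)$. Therefore
\begin{equation}
\label{dj}
\|v_j\|\ge\frac{|b_j|\,d_j}{\sqrt N},\qquad d_j=\min_{\lambda\in\mathbb C}\|\re(y-\lambda x)\|\le1 .
\end{equation}
The first condition in Eq.~\eqref{g1} reads $|\sum_lx_l^2|\le0.1$. Completing the square in $|\lambda|$ then gives
\begin{align}
2\|\re(y-\lambda x)\|^2&=1+|\lambda|^2+\re\sum_l(y_l-\lambda x_l)^2\nonumber\\
&\ge1+\re\sum_ly_l^2-\frac{|\sum_lx_ly_l|^2}{0.9}.\label{square}
\end{align}
In the last term, $x_ly_l=t_ju_{jl}^2\,\xi_l\bar\chi_l$. The imaginary parts of the $\xi_l\bar\chi_l$ contribute at most $L(\xi,\chi)$ to $|\sum_lx_ly_l|$. For a suitable phase factor $\zeta$, the real parts contribute
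\begin{align}
\sum_l\re(\zeta u_{jl}^2)\re(\xi_l\bar\chi_l)
&\le\Big[\sum_l|\chi_l|^2\,\frac{1+\re(\zeta^2u_{jl}^4)}2\Big]^{1/2}\nonumber\\
&\le\sqrt{0.55},
\end{align}
by the Cauchy-Schwarz inequality and the second condition in Eq.~\eqref{g1}. As $(\sqrt{0.55}+0.02)^2/0.9<0.65$, Eq.~\eqref{square} implies
\begin{equation}
2d_j^2\ge0.35+\re\sum_lt_j^2z_{jl}^2\xi_l^2 .
\end{equation}
Averaging with the weights $w_j$ and using Eq.~\eqref{g2} gives $\sum_jw_jd_j\ge\sum_jw_jd_j^2\ge1/8$. By Eq.~\eqref{dj}, $\sum_j\|v_j\|\ge1/(8\sqrt3)$. Since $16\sqrt6<50$, Eq.~\eqref{khin} proves Eq.~\eqref{key} with $k_0=1/50$.

The finitely many smaller dimensions are covered by compactness. Flatness and $\xi\perp\chi$ give $\E f_j=\cos^2\!\eta\,\im(a_j\bar b_j)$. Together with Eq.~\eqref{khin}, this bounds the left side of Eq.~\eqref{key} below by $\mu\sin(2\eta)/(2\sqrt2)$, where
\begin{equation}
\mu=\min_{\xi\perp\chi,\ \|\xi\|=1}\max\Big\{L(\xi,\chi),\,L(a,b),\,\sum_j\|v_j\|\Big\}
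\end{equation}
is a continuous function of $(U,\chi)$. Each $\re(U_{jl}\chi_l\bar b_j)$ is a real quadratic form in $\chi$ that equals $1/N$ at $\chi=\ket{q_l}$. Almost surely, therefore, none of them vanishes. For such a $\chi$, $\mu=0$ would require $\xi_l=\rho_l\chi_l$ and $a_j=\rho'_jb_j$ with real $\rho_l,\rho'_j$, and also
\begin{equation}
v_{jl}=(\rho_l-\rho'_j)\re(U_{jl}\chi_l\bar b_j)=0
\end{equation}
for all $j,l$. All the $\rho_l$ would be equal, which contradicts $\xi\perp\chi$. Hence $\mu>0$ almost surely. The sets of flat $U$ with ${\rm Prob}(\mu>s)>0.99$ are relatively open by Fatou's lemma. They grow as $s\downarrow0$ and cover the compact set of flat $N\times N$ matrices, so a single $s>0$ serves for all $U$. Taking the smallest resulting constant over $2\le N<10^4$ completes the proof of Eq.~\eqref{key}, and with it that of (A).

Exact arrival is obtained by inserting a third segment between the two halves. Let $m=\lfloor\tau/6\rfloor$, again leaving any surplus kicks uncontrolled at the start. If the constant $C$ in (B) is large enough, Eqs.~(\ref{kappa},\ref{delta}) give
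\begin{equation}
\label{small}
\kappa m\ge1,\qquad 16N\kappa^2m^2\delta\le1 .
\end{equation}
The middle segment has its own reference, which starts at a Haar state $\chi$ and runs for $m$ cycles with independent signs. Let $W_n$ be its propagator over the first $n$ kicks, and let $P=1-\ket\chi\!\bra\chi$. Additional phases $\Theta=(\Theta_0,\dots,\Theta_{2m-1})$ change $W_{2m}$ into $W_{2m}Y(\Theta)$, where $Y$ is the time-ordered product of the $\exp(iW_n^\dagger\Theta_nW_n)$. Taylor's formula gives
\begin{align}
\|PY(\Theta)\chi-A\Theta\|&\le\frac12\Big(\sum_n\|\Theta_n\|\Big)^2,\label{taylor}\\
A\Theta&=iP\sum_nW_n^\dagger\Theta_nW_n\chi .\nonumber
\end{align}

An approximate right inverse of $-A$ comes from the linearized protocol. In it, a correction~\eqref{corr} has size $\theta=\kappa\|\xi\|$ and replaces $\xi$ by the component of $\xi+i\Theta\chi'$ orthogonal to $\chi'$, where $\chi'$ is the current reference. The rule for when to correct is unchanged. Since
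\begin{equation}
\|\xi+i\Theta\chi'\|^2=\|\xi\|^2-2\theta L+\theta^2,
\end{equation}
a correction lowers $\|\xi\|^2$ by at least twice the amount~\eqref{step}. Hence $\|\xi\|^2$ never grows, and it obeys Eq.~\eqref{contract} in place of $1-F$. The final error, propagated back by $W_{2m}^\dagger$, is the initial error plus $A\Theta$.

Run this protocol on each of the $2N-2$ vectors of a real orthonormal basis of $\chi^\perp$. Extend the assignment of controls to basis vectors to a real linear map $B$. The argument leading to Eq.~\eqref{delta}, applied to the sum of the squared errors, bounds the final sum by $N\delta^2\le1/16$ with probability at least $0.8$. Each basis vector uses at most $m$ corrections, of size at most $\kappa$. By the Cauchy-Schwarz inequality, every $\xi\perp\chi$ then satisfies
\begin{gather}
\|\xi+AB\xi\|\le\|\xi\|/4,\qquad \|(B\xi)_n\|\le\kappa\sqrt{2N}\,\|\xi\|,\nonumber\\
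\sum_n\|(B\xi)_n\|\le\kappa m\sqrt{2N}\,\|\xi\| .\label{inverse}
\end{gather}

Let the first segment steer the initial state toward $\chi$, and let the last steer the Haar state $W_{2m}\chi$ toward $\beta$. With probability at least $0.4$, both succeed and Eq.~\eqref{inverse} holds. Fix such an outcome. Denote the output of the first segment by $\psi$, and the state that the last segment maps exactly to $\beta$ by $W_{2m}\phi$. With suitable phases, $\psi$ and $\phi$ lie within $\delta$ of $\chi$, and $Q=1-\ket\phi\!\bra\phi$ satisfies $\|Q-P\|\le\delta$. Define a continuous map of $\chi^\perp$ into itself by
\begin{equation}
T(\xi)=\xi+PQ\,Y(B\xi)\psi .
\end{equation}
Replacing $Q$ by $P$ and $\psi$ by $\chi$ changes $T$ by at most $2\delta$. For $\|\xi\|\le4\delta$, Eqs.~(\ref{small},\ref{taylor},\ref{inverse}) therefore give
\begin{equation}
\|T(\xi)\|\le2\delta+\delta+16N\kappa^2m^2\delta^2\le4\delta .
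\end{equation}
By Brouwer's theorem, $T$ has a fixed point in this ball, at which $PQY\psi=0$. Because $\braket{\phi|\chi}\ne0$, $P$ is injective on the range of $Q$. Thus $QY\psi=0$, and $Y\psi$ equals $\phi$ up to a phase. The added phases are at most $4\delta\kappa\sqrt{2N}\le\kappa$, and $\eta+\kappa<\epsilon$. This proves (B).

The protocol relies on scattering at two consecutive kicks, a process of amplitude $\epsilon^2$. Statement (C) holds because for some maps nothing else can reach the target. Write $e^{i\Theta_n}=1+X_n$, so that $\|X_n\|\le\epsilon$, and expand $U_{\rm c}(n)\alpha$ as a sum over the sets $R$ of times at which a factor $X$ acts. Call $R$ {\it separated} if it contains no two consecutive times. The sum $S_n$ of the terms with separated $R$ obeys $S_0=\alpha$, $S_1=U_{\rm c}(1)\alpha$, and
\begin{equation}
S_{n+1}=Ue^{i\Theta_n}S_n-UX_nUX_{n-1}US_{n-2}
\end{equation}
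for $n\ge1$, where $US_{-1}$ means $\alpha$. The remainder $g_n=\|U_{\rm c}(n)\alpha-S_n\|$ thus satisfies $g_{n+1}\le g_n+\epsilon^2(1+g_{n-2})$, with $g_{-1}=g_0=g_1=0$. By induction,
\begin{equation}
\label{rem}
g_\tau\le(1+\epsilon^2)^\tau-1 .
\end{equation}

It remains to arrange that $\beta\perp S_\tau$ for all controls. Let $J_0=1$, $J_1$, $J_2$ be the $2\times2$ unitaries that map the eigenbases of the Pauli $z$, $x$, $y$ matrices to $\{\ket0,\ket1\}$. Then $J_\nu J_{\nu'}^\dagger$ is flat for $\nu\ne\nu'$. For each separated $R\subset\{0,\dots,\tau-1\}$, take a ring of qubits on sites $n=0,\dots,\tau$. Give site $n$ the label $\nu_n=0$ if $n\in R$, and otherwise $1$ or $2$ according as $n$ is odd or even. Consecutive labels differ. One step applies $J_{\nu_{n+1}}J_{\nu_n}^\dagger$ at each site $n<\tau$ and $J_1$ at site $\tau$, and then moves every qubit one site forward around the ring. The tensor product $U$ of these steps over all rings is flat in the computational basis.

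Let $\alpha$ be a product state with $J_{\nu_0}\ket0$ at site $0$ of each ring, and $\beta$ a product state with $J_{\nu_\tau}\ket1$ at site $\tau$ of each ring. Without control, the qubit that starts at site $0$ of ring $R$ is at site $n$ in the state $J_{\nu_n}\ket0$ at time $n$. For $n\in R$ this state is $\ket0$, which no diagonal operator can alter. In the term of the expansion labeled by $R$, that qubit therefore ends in $J_{\nu_\tau}\ket0$, and the term is orthogonal to $\beta$. Hence $|\braket{\beta|U_{\rm c}(\tau)|\alpha}|\le g_\tau$. By Eq.~\eqref{rem}, $\Delta\le1/2$ requires $\epsilon^2\tau\ge\ln(1+2^{-1/2})>1/2$, which is (C).

Statement (D) is a counting argument of the kind given by Lloyd and Montangero~\cite{Lloyd14}. By comparison of volumes, the allowed $\Theta_n$ can be approximated to within $1/(5\tau)$ by at most $(1+10\epsilon\tau)^d$ of them. Rounding all the controls in this way moves the final state by at most $1/5$. Every $\beta$ thus has an overlap of modulus greater than $1/2$ with one of at most $(1+10\epsilon\tau)^{d\tau}$ states. Each of those accounts for a set of targets of Haar measure $(3/4)^{N-1}$, and Eq.~\eqref{count} follows.

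Consider now the kicked rotor on the unit torus, the example of~\cite{TUR,Beringer25}. With $2\pi\hbar=1/N$ and kicking strength $K$, its propagator is
\begin{equation}
U_{jl}=\frac1{\sqrt{iN}}\exp\!\left[\frac{i\pi(j-l)^2}N+\frac{iNK}{2\pi}\cos\frac{2\pi l}N\right],
\end{equation}
which is flat. The control potentials have amplitude at most $\epsilon/(2\pi N)$, compared with $K/(4\pi^2)$ for the kick itself. At fixed $\epsilon$, (B) connects any two states, including the wave packets of~\cite{TUR}, with no error in a time of order $\ln N$. This is the order of the Ehrenfest time $\tau_E$. Statement (A) goes below that scale. For instance, for large $N$ choose $\epsilon=(\ln N)^{-1/4}$ and $\tau=\lceil(\ln N)^{3/4}\rceil$. Then, simultaneously as $\hbar\to0$,
\begin{equation}
\max_{n,q}\frac{|\delta V_n(q)|}\hbar\to0,\qquad\frac\tau{\tau_E}\to0,\qquad\Delta\to0 .
\end{equation}
Classical transport times impose no bound here, because a random kick diffracts a fraction $\sin^2\!\eta$ of the probability, on average, across all momenta. For the same reason $K$ does not enter, and $K=0$ is included. Nor are imperfections amplified exponentially, since an error $\epsilon'$ in each $\Theta_n$ moves the final state by at most $\tau\epsilon'$.

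There are three limitations. First, the constants have not been optimized. Equation~\eqref{main} establishes a scaling law, and does not compete with the few-kick numerical examples of~\cite{TUR,Beringer25} at $N$ of a few hundred. Second, the potentials resolve the position grid and change from kick to kick. By (D), of order $N$ parameters per kick are unavoidable for full control in a bounded time, but the time-periodic case of~\cite{Beringer25} is not settled here. Third, (C) concerns the worst flat map. For the rotor itself, only the elementary lower bound $\tau\gtrsim1/\epsilon$ is claimed, which holds because each control moves a state by at most $\epsilon$. Whether the logarithm in (B) is necessary is also left open.

In conclusion, coherent targeting in the kicked rotor does not require the spreading of the state to be undone step by step. Potentials that are an arbitrarily small fraction of $\hbar$ connect any two states, with an error that falls exponentially in time at a rate independent of $\hbar$, and that can be removed entirely in a logarithmic time.

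The proofs of (A) and (B) use nothing about $U$ beyond flatness. They apply, with the same constants, to any number of rotors coupled through an arbitrary kick potential, provided the control may depend on all positions jointly. For $N\ge10^4$, even flatness can be relaxed to $|U_{jl}|\ge\Lambda/\sqrt N$. Taking $z_{jl}$ to be the phase of $U_{jl}$ then inserts a factor $\Lambda$ in Eq.~\eqref{dj}, and replaces $c$ by $\Lambda^2c$. The simultaneous targeting of several states is a natural next problem.

\end{document}
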